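\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{restated}{Lemma \ref{lem:struct}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbf{E}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\pmo}{\{-1,1\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert_2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Average-Case Lower Bounds\\ for Small Threshold Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

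\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the average-case wire lower bounds of Chen, Santhanam, and Srinivasan (Theory of Computing, 2018). For some $\eps_d=2^{-O(d)}$, a depth-$d$ threshold circuit with $n^{1+\eps_d}$ wires has correlation at most $n^{-\eps_d}$ with Parity and at most $\exp(-n^{\eps_d})$ with the Generalized Andreev function. The weights are arbitrary real numbers.

Both bounds come from a single rule for deciding which variables to keep after a random restriction. The rule makes every gate close to a function of one variable, whatever its fan-in, and is analyzed by a union bound over wires. It also shows that depth-$d$ threshold circuits with $W$ wires have average sensitivity $O\bigl((W\sqrt{\log W})^{1-3^{-d}}\bigr)$.

Our tools are the Littlewood--Offord lemma, standard tail bounds, and counting.
\end{abstract}

\section{Introduction}

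Bounded-depth threshold circuits are among the weakest circuit classes for which no superpolynomial lower bound is known for an explicit function. At large constant depth, the known bounds on the number of wires are only slightly superlinear. Impagliazzo, Paturi, and Saks~\cite{IPS} proved the first such bound: computing Parity in depth $d$ takes $n^{1+2^{-O(d)}}$ wires.

Their bound concerns circuits that are correct on every input. For applications such as pseudorandom generators, one needs to rule out circuits that do only slightly better than guessing. This was achieved by Chen, Santhanam, and Srinivasan, whose main theorem is the following.

\begin{theorem}[\cite{CSS}]\label{thm:main}
For every $d\ge1$ there is a positive constant $\eps_d=2^{-O(d)}$ such that the following holds for all sufficiently large $n$. A depth-$d$ threshold circuit on $n$ inputs with at most $n^{1+\eps_d}$ wires agrees with Parity on at most a $1/2+n^{-\eps_d}$ fraction of the inputs, and with the Generalized Andreev function on at most a $1/2+2^{-n^{\eps_d}}$ fraction of the inputs.
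\end{theorem}

We give a simpler proof of this theorem. Its two halves are Theorems~\ref{thm:parity} and~\ref{thm:andreev} in Section~\ref{sec:wires}. We use no lemma from~\cite{CSS} and no earlier restriction lemma. The satisfiability and learning algorithms of~\cite{CSS} are not treated here.

We obtain the Parity half from a bound on average sensitivity that holds for any number of wires.

\begin{theorem}\label{thm:as}
Let $d\ge0$ and $W\ge2$. Every depth-$d$ threshold circuit $C$ with at most $W$ wires satisfies
\[
\AS(C)\le 400\,\bigl(2W\sqrt{\ln W}\bigr)^{1-3^{-d}}.
\]
\end{theorem}

\subsection{Related work}

\paragraph{Wire complexity.}
Paturi and Saks~\cite{PS} computed Parity in depth $d$ with $n^{1+2^{-\Omega(d)}}$ wires, so for Parity the exponent $\eps_d$ must decay exponentially. The worst-case lower bound of~\cite{IPS} has an exponent of order $(1+\sqrt2)^{-d}$, which Zhou and Li~\cite{ZL} recently improved to order $2^{-d}$. These proofs give the fixed variables non-uniform values that depend on the circuit. The plan of removing a layer by making each of its gates depend on at most one variable goes back to~\cite{IPS}.

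The proof in~\cite{CSS} has two parts. A structural lemma says that a random restriction usually makes a threshold gate very biased. It is proved with the Berry--Esseen theorem and a case analysis on the critical index. A depth reduction in three phases then treats gates of large fan-in by the structural lemma and gates of small fan-in by finding an independent set. This reduction is carried out twice, and the version for the Generalized Andreev function further sorts the large gates into classes by fan-in. The method was extended to polynomial threshold gates by Kabanets, Kane, and Lu~\cite{KKL}, derandomized by Tell~\cite{Tell}, and developed further by Hatami, Hoza, Tal, and Tell~\cite{HHTT21,HHTT23}. The versions we know of all keep a separate treatment of gates of small fan-in.

\paragraph{Restriction lemmas.}
Our structural lemma (Lemma~\ref{lem:struct}) is, up to logarithmic factors, the degree-one case of the restriction lemma of~\cite{KKL}, and we claim no novelty for a bound of this kind. The proof we give combines the random partition into blocks used by Peres~\cite{Peres} and in~\cite{KKL} with the Littlewood--Offord lemma, which Kane and Williams~\cite{KW} applied to restrictions of threshold gates.

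\paragraph{Other ideas that we use.}
Bounding average sensitivity through random restrictions goes back to Boppana~\cite{Boppana}. Li, Reichman, Williams, and Wu~\cite{LRWW} recently used this approach for gate lower bounds against sigmoid networks. For the exponential bound, we follow~\cite{CSS} in using a read-$k$ Chernoff bound and in carrying a conjunction of a few threshold gates through the induction. Branching on the gates of largest fan-in also appears in~\cite{HHTT21}. Our base case is a counting version of the argument of Chen, Kabanets, Kolokolova, Shaltiel, and Zuckerman~\cite{CKKSZ}.

\subsection{Proof techniques}

The main simplification is to analyze a restriction one \emph{wire} at a time. Leave each variable alive with probability $p$, and consider a wire from a live variable $x_i$ to a gate $g$. Apply the structural lemma to the two gates obtained from $g$ by setting $x_i=1$ and $x_i=-1$. Except with probability about $\sqrt p$, both become almost constant, which means that $g$ becomes almost a function of $x_i$ alone. Call $x_i$ \emph{safe} if this happens for every gate that reads it. By a union bound, a variable read by far fewer than $1/\sqrt p$ gates is likely to be safe.

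Now fix the live variables that are not safe. A gate that still reads a variable reads a safe one, so it is almost a function of that variable. Every other gate is constant. The layer therefore disappears in one step. There is no need to track the fan-ins after the restriction or to find an independent set. To our knowledge, this rule has not been used before.

For Parity, we charge each unsafe variable one unit of sensitivity. Linearity of expectation then gives a one-line recurrence, and we need no concentration bound on the number of surviving variables. For the Generalized Andreev function we do need many safe variables with very high probability. Safety depends only on the variables that share a gate with $x_i$, so a read-$k$ Chernoff bound provides this once the few widest gates are set aside.

\section{Preliminaries}

We write $x\sim A$ for a uniform sample from a finite set $A$. An $x$ with no stated distribution is uniform on the whole cube. The symbol $\log$ denotes the base-$2$ logarithm.

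\subsection{Boolean functions and subcubes}

For $f,g:\pmo^n\to\pmo$, let $\Corr(f,g)=|\E_x f(x)g(x)|$. The two functions agree on at most a $(1+\Corr(f,g))/2$ fraction of the inputs. Parity is $\Par_n(x)=\prod_i x_i$. If $x^{\oplus i}$ denotes $x$ with coordinate $i$ negated, the \emph{average sensitivity} of $f$ is
\[
\AS(f)=\sum_{i=1}^n\Pr_x[f(x)\ne f(x^{\oplus i})].
\]
A \emph{subcube} $Q$ is obtained by fixing some coordinates, and its \emph{dimension} is the number of coordinates left free. We view $f|_Q$ as a function of the free coordinates.

\begin{fact}\label{fac:as}
We have $\Corr(f,\Par_n)\le \AS(f)/n$ and $\AS(f)\le\AS(g)+2n\Pr_x[f(x)\ne g(x)]$.
\end{fact}

\begin{proof}
For each $i$ we have $\E[f\cdot\Par_n]=\frac12\E[(f(x)-f(x^{\oplus i}))\Par_n(x)]$, which is at most $\Pr[f(x)\ne f(x^{\oplus i})]$ in absolute value. Averaging over $i$ gives the first inequality. The second is a union bound, since $x$ and $x^{\oplus i}$ are both uniform.
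\end{proof}

\subsection{Threshold gates and circuits}

A \emph{threshold gate} with label $(w,\theta)$ computes $\sgn(\sum_l w_lx_l-\theta)$, where the weights and threshold are real and $\sgn(0)=-1$. Inputs that the gate does not read have weight $0$. We write $w_I$ for the restriction of $w$ to a set $I$ of coordinates. A \emph{halfspace} is the set of inputs on which some threshold gate takes a prescribed value.

In a \emph{threshold circuit}, wires may skip layers, and the number of wires is the sum of the fan-ins. ``Depth $d$'' means depth at most $d$, and a depth-$0$ circuit is a constant or a literal $\pm x_i$. A \emph{bottom gate} is one that reads only variables.

We always absorb constants into thresholds, absorb negations into weights, and merge parallel wires. Thus a circuit has no more gates than wires, and fixing variables increases neither the depth nor the number of wires. The same operations give the following.

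\begin{fact}\label{fac:layer}
Let $d\ge1$. If every bottom gate of a depth-$d$ threshold circuit is replaced by a function of at most one variable, the result is computed by a depth-$(d-1)$ threshold circuit with no more wires.
\end{fact}

\begin{fact}[Chow~\cite{Chow}]\label{fac:count}
There are $2^{O(k^2)}$ halfspaces in $\pmo^k$.
\end{fact}

\subsection{The Generalized Andreev function}\label{sec:andreev}

We use the same function as~\cite{CSS}, which comes from~\cite{KR,CKKSZ}. Fix any constant $\gamma\in(0,1/6)$, and let $m=\lfloor0.9n^\gamma\rfloor$ and $M=2^m$. The function is built from two maps.
\begin{itemize}
\item A \emph{bit-fixing extractor} $\Ext:\pmo^n\to[M]$. For every subcube $Q$ of dimension at least $n^\gamma$, the distribution of $\Ext(x)$ for $x\sim Q$ is within statistical distance $\zeta=2^{-n^{\Omega(\gamma)}}$ of uniform.
\item A \emph{list-decodable code} $\Enc:\pmo^{4n}\to\pmo^M$. For every $y\in\pmo^M$, at most $L=O(2^{m/2})$ messages have encodings at relative distance at most $1/2-\alpha$ from $y$, where $\alpha=O(2^{-m/4})$.
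\end{itemize}
The Generalized Andreev function on $5n$ bits is
\[
F(a,x)=\Enc(a)_{\Ext(x)},\qquad a\in\pmo^{4n},\quad x\in\pmo^n,
\]
and we write $F_a=F(a,\cdot)$. The constructions in~\cite{Rao} and~\cite[Theorem 6.4]{CKKSZ} make $F$ computable in polynomial time. We use only the two properties above. They allow us to fix a constant $c\in(0,1/2]$, independent of the depth, such that for all large $n$,
\begin{equation}\label{eq:c}
2\zeta+2\alpha+2L\cdot4^{-n}\le\exp(-n^c).
\end{equation}

\subsection{Concentration and anticoncentration bounds}

\begin{fact}\label{fac:sums}
Let $S=\sum_{l=1}^j w_lx_l$, where $x\sim\pmo^j$ and $w\neq0$.
\begin{enumerate}
\item \textup{(Hoeffding)} $\Pr[S\ge t\norm w]\le e^{-t^2/2}$ for every $t>0$.
\item \textup{(Paley--Zygmund)} $\Pr[|S|\ge\norm w/2]\ge3/16$.
\item \textup{(Littlewood--Offord, Erd\H{o}s~\cite{Erdos})} If $|w_l|\ge a>0$ for all $l$, then $S$ lies in any given open interval of length $2a$ with probability at most $1/\sqrt j$.
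\end{enumerate}
\end{fact}

The second item is the Paley--Zygmund inequality applied to $S^2$, using $\E S^4\le3\norm w^4$.

\begin{theorem}[Read-$k$ Chernoff bound~\cite{GLSS}]\label{thm:readk}
Let $Z_1,\dots,Z_N$ be $\{0,1\}$-valued functions of independent random variables, each of which is an argument of at most $k$ of the $Z_i$. If $\mu=\E\sum_iZ_i$, then
\[
\Pr\Bigl[\sum_iZ_i\le\mu/2\Bigr]\le\exp\bigl(-\mu/(8k)\bigr).
\]
\end{theorem}

This is the lower tail in~\cite[Theorem 1.1]{GLSS}, together with the estimate $D(q/2\,\|\,q)\ge q/8$ for the KL-divergence.

\section{Correlation bounds against threshold circuits with few wires}\label{sec:wires}

In this section we prove the following two results.

\begin{theorem}[Correlation bound for Parity]\label{thm:parity}
Fix $d\ge1$ and let $\eps=3^{-d}/2$. For all large $n$, every depth-$d$ threshold circuit $C$ with at most $n^{1+\eps}$ wires satisfies $\Corr(C,\Par_n)\le n^{-\eps}$.
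\end{theorem}

\begin{theorem}[Correlation bound for the Generalized Andreev function]\label{thm:andreev}
Fix $d\ge1$ and let $\eps=c\cdot14^{-d}/2$. For all large $n$, every depth-$d$ threshold circuit $C$ with at most $(5n)^{1+\eps}$ wires satisfies $\Corr(C,F)\le\exp(-(5n)^{\eps})$.
\end{theorem}

Together they give Theorem~\ref{thm:main} with $\eps_d=c\cdot14^{-d}/2$. We have not optimized the bases $3$ and $14$.

Both proofs use the next lemma, which is proved in Section~\ref{sec:struct}. A \emph{$p$-random} set contains each coordinate independently with probability $p$. Throughout, $1/p$ is a positive integer.

\begin{lemma}[Structural lemma]\label{lem:struct}
Let $w\in\mathbb R^N$, $\theta\in\mathbb R$, and $t\ge1$. For a $p$-random set $I\subseteq[N]$ and an independent $x\sim\pmo^N$,
\[
\Pr\Bigl[\,\Bigl|\sum_{l\notin I}w_lx_l-\theta\Bigr|<t\norm{w_I}\Bigr]\le50\,t\sqrt p.
\]
\end{lemma}

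\subsection{Depth reduction via safe variables}

Let $G$ be a collection of threshold gates on $N$ variables, and let $D_i$ be the number of gates in $G$ that read $x_i$. Fix $t\ge1$. Sample a $p$-random set $I\subseteq[N]$ and an independent $x\sim\pmo^N$.

\begin{definition}[Safe variables]\label{def:safe}
An index $i\in I$ is \emph{safe} if, for every gate $(w,\theta)$ in $G$ that reads $x_i$ and for both $b\in\pmo$,
\begin{equation}\label{eq:safe}
\Bigl|bw_i+\sum_{l\notin I}w_lx_l-\theta\Bigr|\ge t\norm{w_{I\setminus\{i\}}}.
\end{equation}
Let $J$ be the set of safe indices, and let $Q$ be the subcube through $x$ whose free coordinates are $J$. We write $\rho=(I,Q)$.
\end{definition}

\begin{lemma}[Depth-reduction lemma]\label{lem:safe}
The following hold.
\begin{enumerate}
\item Conditioned on $\rho$, the point $x$ is uniform on $Q$.
\item For every $i$, we have $\Pr[i\in I\setminus J]\le100\,t\,p^{3/2}D_i$.
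\item For every $g\in G$ there is a function $\tilde g$ on $Q$, determined by $\rho$ and depending on at most one free variable, such that $\Pr[g(x)\ne\tilde g(x)]\le e^{-t^2/2}$.
\end{enumerate}
All probabilities are over both $I$ and $x$.
\end{lemma}

\begin{proof}
The set $J\subseteq I$ is determined by $I$ and the coordinates of $x$ outside $I$. Changing $x$ inside $J$ therefore does not change $\rho$, which proves item~1.

For item~2, condition on $i\in I$, an event of probability $p$. Then $I\setminus\{i\}$ is a $p$-random subset of the other coordinates. For a given gate and a given $b$, apply Lemma~\ref{lem:struct} to the weights $(w_l)_{l\ne i}$ and the threshold $\theta-bw_i$. It shows that \eqref{eq:safe} fails with probability at most $50t\sqrt p$. Now take a union bound over the $2D_i$ choices.

For item~3, condition on $I$ and the coordinates of $x$ outside $I$. This fixes $J$ and leaves the coordinates in $I$ uniform. If $g$ reads no variable in $J$, then $g$ is constant on $Q$ and we take $\tilde g=g|_Q$. Otherwise, let $i$ be the least index in $J$ that $g$ reads, and put
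\[
\tilde g(x)=\sgn\Bigl(w_ix_i+\sum_{l\notin I}w_lx_l-\theta\Bigr).
\]
On $Q$ this depends only on $x_i$. The linear form of $g$ is obtained from that of $\tilde g$ by adding $\sum_{l\in I\setminus\{i\}}w_lx_l$. If $w_{I\setminus\{i\}}=0$, nothing is added. If not, then by \eqref{eq:safe} and Hoeffding's inequality, for either value of $x_i$ the added sum changes the sign with probability at most $e^{-t^2/2}$.
\end{proof}

\subsection{Correlation bounds for Parity}

\paragraph{Proof idea.}
Passing to the live variables multiplies the expected average sensitivity by exactly $p$. Each unsafe live variable contributes at most $1$, and the safe variables see a circuit of smaller depth.

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Put $t=2\sqrt{\ln W}\ge1$ and $U=tW$. We show $\AS(C)\le400\,U^{1-3^{-d}}$ by induction on $d$. A depth-$0$ circuit has average sensitivity at most $1$.

Let $d\ge1$ and $\eta=3^{-d}$. Discarding variables on which $C$ does not depend, we may assume that $C$ has $n\le W$ variables. If $U^{2\eta}<8$, then $\AS(C)\le U\le3U^{1-\eta}$ and we are done. Otherwise, choose $1/p=\lfloor U^{2\eta}/4\rfloor$, so that $U^{2\eta}/8\le1/p\le U^{2\eta}/4$.

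Apply Lemma~\ref{lem:safe} to the bottom gates of $C$, noting that $\sum_iD_i\le W$. Let $\tilde C$ be the circuit on $Q$ obtained by replacing each bottom gate $g$ by $\tilde g$. It has depth $d-1$ and at most $W$ wires by Fact~\ref{fac:layer}. A union bound gives $\Pr[C(x)\ne\tilde C(x)]\le We^{-t^2/2}=1/W$. By Fact~\ref{fac:as} and the induction hypothesis,
\[
\E_\rho\AS(C|_Q)\le\E_\rho\AS(\tilde C)+2n/W\le402\,U^{1-3\eta}.
\]
Since $I$ is independent of $x$, items~1 and~2 of Lemma~\ref{lem:safe} give
\begin{align*}
p\cdot\AS(C)&=\sum_i\Pr\bigl[i\in I\text{ and }C(x)\ne C(x^{\oplus i})\bigr]\\
&\le\sum_i\Pr[i\in I\setminus J]+\E_\rho\AS(C|_Q)
\;\le\;100\,p^{3/2}U+402\,U^{1-3\eta}.
\end{align*}
Dividing by $p$, we obtain $\AS(C)\le(100\sqrt8+402/4)\,U^{1-\eta}\le400\,U^{1-\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Take $W=n^{1+\eps}$ in Theorem~\ref{thm:as}. Since $3^{-d}=2\eps$, Fact~\ref{fac:as} gives
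\[
\Corr(C,\Par_n)\le O(\sqrt{\log n})\cdot n^{(1+\eps)(1-2\eps)-1}=O(\sqrt{\log n})\cdot n^{-\eps-2\eps^2},
\]
which is at most $n^{-\eps}$ for large $n$.
\end{proof}

\subsection{Exponential correlation bounds for the Generalized Andreev function}

\paragraph{Proof overview.}
We apply the depth-reduction lemma to all bottom gates except the few widest. We then branch on the values of the wide gates, and each branch confines the input to a few halfspaces. One parameter $\lambda$ controls the dimension, the number of wires, the number of halfspaces, and the error. Removing a layer replaces $\lambda$ by $\lambda^{14}$.

\begin{definition}[Tests]
A \emph{$(d,\lambda)$-test} consists of a subcube $R\subseteq\pmo^n$ of dimension at least $n/\lambda$, a depth-$d$ threshold circuit $C$ on $R$ with at most $\lambda n$ wires, and an intersection $P$ of at most $\lambda$ halfspaces. For $a\in\pmo^{4n}$, the \emph{advantage} of the test is
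\[
\Bigl|\E_{x\sim R}\bigl[F_a(x)\,C(x)\,\one_P(x)\bigr]\Bigr|.
\]
Let $\Delta_d(a,\lambda)$ be the largest advantage of a $(d,\lambda)$-test.
\end{definition}

\begin{lemma}[Inductive step]\label{lem:step}
Let $n$ be large, let $d\ge1$, and let $\lambda$ be an integer with $\log n\le\lambda\le n^{1/14}$. For every $a$,
\[
\Delta_d(a,\lambda)\le\tfrac12e^{-\lambda}+2^{\lambda^{13}}\,\Delta_{d-1}(a,\lambda^{14}).
\]
\end{lemma}

\begin{proof}
Consider a $(d,\lambda)$-test $(R,C,P)$. At most $n/(2\lambda)$ variables feed more than $2\lambda^2$ gates, and by averaging we can fix them without decreasing the advantage. So assume that $R$ has dimension $N\ge n/(2\lambda)$ and that each variable feeds at most $2\lambda^2$ gates.

Let $g_1,\dots,g_r$ be the bottom gates of fan-in greater than $n/\lambda^{12}$. Counting wires shows that $r\le\lambda^{13}$. Apply Lemma~\ref{lem:safe} on $R$ to the collection $G$ of all other bottom gates, with $t=\lambda$ and $p=\lambda^{-7}$. Let $\tilde C$ be the circuit on $Q$ obtained by replacing each $g\in G$ by $\tilde g$. Then
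\begin{equation}\label{eq:approx}
\Pr[C(x)\ne\tilde C(x)]\le\lambda n\,e^{-\lambda^2/2}.
\end{equation}

We next show that $J$ is large. By item~2 of Lemma~\ref{lem:safe}, each index lies in $J$ with probability at least $p(1-200/\sqrt\lambda)\ge p/2$. Hence $\mu:=\E|J|\ge n/(4\lambda^8)$. The pairs $(\one[l\in I],x_l)$ are independent, and the event $i\in J$ involves pair $l$ only if $l=i$ or some gate of $G$ reads both $x_i$ and $x_l$. Each pair is therefore involved in at most $1+2\lambda^2\cdot n/\lambda^{12}\le3n/\lambda^{10}$ of these events. Theorem~\ref{thm:readk} gives
\begin{equation}\label{eq:large}
\Pr\bigl[|J|<n/\lambda^{14}\bigr]\le\Pr\bigl[|J|\le\mu/2\bigr]\le e^{-\lambda^2/96}.
\end{equation}

Fix any $\rho$ with $|J|\ge n/\lambda^{14}$. For $b\in\pmo^r$, let $\tilde C_b$ be $\tilde C$ with $g_1,\dots,g_r$ replaced by the constants $b_1,\dots,b_r$, and let $P_b=\{x\in P: g_j(x)=b_j\text{ for all }j\}$. On $Q$ we have
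\[
\tilde C\cdot\one_P=\sum_b\tilde C_b\cdot\one_{P_b}.
\]
By Fact~\ref{fac:layer} and the inequality $\lambda+r\le\lambda^{14}$, each $(Q,\tilde C_b,P_b)$ is a $(d-1,\lambda^{14})$-test. Thus
\[
\Bigl|\E_{x\sim Q}[F_a\tilde C\,\one_P]\Bigr|\le2^{\lambda^{13}}\Delta_{d-1}(a,\lambda^{14}).
\]
Average over $\rho$, using item~1 of Lemma~\ref{lem:safe} together with \eqref{eq:approx} and \eqref{eq:large}. The advantage of $(R,C,P)$ is at most
\[
2\lambda n\,e^{-\lambda^2/2}+e^{-\lambda^2/96}+2^{\lambda^{13}}\Delta_{d-1}(a,\lambda^{14}).
\]
Since $n\le2^\lambda$ and $n$ is large, the first two terms add up to at most $e^{-\lambda}/2$.
\end{proof}

The extractor and the code enter only at depth $0$.

\begin{lemma}[Base case]\label{lem:base}
If $n$ is large and $1\le\lambda\le n^c$, then $\E_a\Delta_0(a,\lambda)\le e^{-\lambda}$.
\end{lemma}

\begin{proof}
Let $k=\lceil n^\gamma\rceil\le n/\lambda$. By averaging, the advantage of a $(0,\lambda)$-test is at most $|\E_{x\sim K}[F_a h]|$ for some subcube $K$ of dimension exactly $k$, where $h$ is the restriction of $C\cdot\one_P$ to $K$. Here $C$ is a constant or a literal. By Fact~\ref{fac:count}, the number of possible pairs $(K,h)$ is at most
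\[
3^n\cdot(2k+2)\cdot2^{O(k^2\lambda)}\le4^n,
\]
because $k^2\lambda=O(n^{5/6})$.

Fix such a pair. For $z\in[M]$, let $H_z=\E_{x\sim K}[h(x)\mid\Ext(x)=z]\in[-1,1]$, with $H_z=0$ if $z$ is not attained. Let $Y$ be a random vector in $\pmo^M$ with mean $H$, and write $\ip uv=\frac1M\sum_zu_zv_z$. The extractor property gives, for every $a$,
\[
\Bigl|\E_{x\sim K}[F_ah]\Bigr|\le2\zeta+|\ip{\Enc(a)}H|\le2\zeta+2\alpha+\Pr_Y\bigl[\,|\ip{\Enc(a)}Y|\ge2\alpha\,\bigr].
\]
For each value of $Y$, list decoding at $Y$ and at $-Y$ shows that the last event holds for at most $2L$ messages $a$. So the last term has mean at most $2L\cdot16^{-n}$ over $a$. Bounding its maximum over the pairs $(K,h)$ by its sum, and using \eqref{eq:c}, we get
\[
\E_a\Delta_0(a,\lambda)\le2\zeta+2\alpha+2L\cdot4^{-n}\le\exp(-n^c)\le e^{-\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:andreev}]
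We claim that for large $n$ and every $d\ge0$,
\[
\E_a\Delta_d(a,\lambda)\le e^{-\lambda}\qquad\text{for all integers $\lambda\ge\log n$ with $\lambda^{14^d}\le n^c$.}
\]
The case $d=0$ is Lemma~\ref{lem:base}. For $d\ge1$, Lemma~\ref{lem:step} and the induction hypothesis bound the left side by $\frac12e^{-\lambda}+2^{\lambda^{13}}e^{-\lambda^{14}}\le e^{-\lambda}$.

Now take $\lambda=\lceil5(5n)^\eps\rceil$. For large $n$ we have $\log n\le\lambda\le n^{2\eps}$, so $\lambda^{14^d}\le n^c$. The circuit $C$ has at most $\lambda n$ wires. Hence for every $a$, the circuit $C(a,\cdot)$ with $R=P=\pmo^n$ is a $(d,\lambda)$-test, and
\[
\Corr(C,F)\le\E_a\Delta_d(a,\lambda)\le e^{-\lambda}\le\exp(-(5n)^\eps).\qedhere
\]
\end{proof}

\section{Proof of the Structural Lemma (Lemma~\ref{lem:struct})}\label{sec:struct}

\begin{restated}[restated]
Let $w\in\mathbb R^N$, $\theta\in\mathbb R$, and $t\ge1$. For a $p$-random set $I\subseteq[N]$ and an independent $x\sim\pmo^N$,
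\[
\Pr\Bigl[\,\Bigl|\sum_{l\notin I}w_lx_l-\theta\Bigr|<t\norm{w_I}\Bigr]\le50\,t\sqrt p.
\]
\end{restated}

\paragraph{Proof overview.}
We view $I$ as one of $1/p$ blocks and treat the block sums as the weights of a new gate. The Littlewood--Offord lemma says that the total is unlikely to be close to $\theta$ at the scale of the $j$th largest block sum. This requires no assumption on the weights.

\begin{proof}
Let $B=1/p$, and put each coordinate independently into a uniformly random one of $B$ blocks $I_1,\dots,I_B$. Each block is $p$-random. Write
\[
S_j=\sum_{l\in I_j}w_lx_l,\qquad S=\sum_jS_j,\qquad\sigma_j=\norm{w_{I_j}},
\]
and let $\mathcal E_j$ be the event $|S-S_j-\theta|<t\sigma_j$. It suffices to prove $\sum_j\Pr_x[\mathcal E_j]\le50t\sqrt B$ for every fixed partition.

The event $\mathcal E_j$ is independent of $S_j$, and it is empty if $\sigma_j=0$. If $\mathcal E_j$ holds and $|S_j|\ge\sigma_j/2$, then $|S-\theta|<(2t+1)|S_j|\le3t|S_j|$. By the Paley--Zygmund bound,
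\begin{equation}\label{eq:pz}
\sum_j\Pr[\mathcal E_j]\le\frac{16}3\sum_j\Pr\bigl[\,|S-\theta|<3t|S_j|\,\bigr].
\end{equation}

Condition on the values $a_j=|S_j|$, and renumber the blocks so that $a_1\ge\dots\ge a_B$. The $S_j$ are independent and symmetric, so $S$ is now distributed as $\sum_ja_js_j$ with $s\sim\pmo^B$. Consider the event $|S-\theta|<3ta_j$. It is empty if $a_j=0$. Otherwise, fix $s_{j+1},\dots,s_B$. The event then requires $\sum_{l\le j}a_ls_l$ to lie in an open interval of length $6ta_j$, which can be covered by $\lfloor3t\rfloor+1\le4t$ open intervals of length $2a_j$. Since $a_1,\dots,a_j\ge a_j$, the Littlewood--Offord lemma bounds the probability by $4t/\sqrt j$.

The right side of \eqref{eq:pz} is therefore at most
\[
\frac{16}3\sum_{j=1}^B\frac{4t}{\sqrt j}\le\frac{128}3\,t\sqrt B\le50\,t\sqrt B.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Boppana} R.~B. Boppana. The average sensitivity of bounded-depth circuits. \emph{Inform. Process. Lett.} 63(5):257--261, 1997.

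\bibitem{CKKSZ} R.~Chen, V.~Kabanets, A.~Kolokolova, R.~Shaltiel, and D.~Zuckerman. Mining circuit lower bound proofs for meta-algorithms. \emph{Comput. Complexity} 24(2):333--392, 2015.

\bibitem{CSS} R.~Chen, R.~Santhanam, and S.~Srinivasan. Average-case lower bounds and satisfiability algorithms for small threshold circuits. \emph{Theory of Computing} 14(9), 2018. arXiv:1806.06290.

\bibitem{Chow} C.~K. Chow. On the characterization of threshold functions. In \emph{Proc. 2nd Symp. on Switching Circuit Theory and Logical Design}, 34--38, 1961.

\bibitem{Erdos} P.~Erd\H{o}s. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} 51:898--902, 1945.

\bibitem{GLSS} D.~Gavinsky, S.~Lovett, M.~Saks, and S.~Srinivasan. A tail bound for read-$k$ families of functions. \emph{Random Structures Algorithms} 47(1):99--108, 2015.

\bibitem{HHTT21} P.~Hatami, W.~M. Hoza, A.~Tal, and R.~Tell. Fooling constant-depth threshold circuits. In \emph{Proc. FOCS}, 2021. ECCC TR21-002.

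\bibitem{HHTT23} P.~Hatami, W.~M. Hoza, A.~Tal, and R.~Tell. Depth-$d$ threshold circuits vs.\ depth-$(d+1)$ AND-OR trees. In \emph{Proc. STOC}, 2023. ECCC TR22-087.

\bibitem{IPS} R.~Impagliazzo, R.~Paturi, and M.~E. Saks. Size-depth tradeoffs for threshold circuits. \emph{SIAM J. Comput.} 26(3):693--707, 1997.

\bibitem{KKL} V.~Kabanets, D.~M. Kane, and Z.~Lu. A polynomial restriction lemma with applications. In \emph{Proc. STOC}, 2017. ECCC TR17-026.

\bibitem{KW} D.~M. Kane and R.~Williams. Super-linear gate and super-quadratic wire lower bounds for depth-two and depth-three threshold circuits. In \emph{Proc. STOC}, 2016. arXiv:1511.07860.

\bibitem{KR} I.~Komargodski and R.~Raz. Average-case lower bounds for formula size. In \emph{Proc. STOC}, 2013.

\bibitem{LRWW} J.~Li, D.~Reichman, R.~Williams, and T.~Wu. New gate, weight and wire complexity bounds for sigmoid neural networks. arXiv:2611.21910, 2026.

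\bibitem{PS} R.~Paturi and M.~E. Saks. Approximating threshold circuits by rational functions. \emph{Inform. and Comput.} 112(2):257--272, 1994.

\bibitem{Peres} Y.~Peres. Noise stability of weighted majority. arXiv:math/0412377, 2004.

\bibitem{Rao} A.~Rao. Extractors for low-weight affine sources. In \emph{Proc. CCC}, 2009.

\bibitem{Tell} R.~Tell. Quantified derandomization of linear threshold circuits. In \emph{Proc. STOC}, 2018. arXiv:1709.07635.

\bibitem{ZL} H.~Zhou and J.~Li. Improved wire lower bounds for constant-depth threshold circuits computing parity. arXiv:2612.00239, 2026.

\end{thebibliography}

\end{document}
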